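\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\zm}{\zeta^{\mathfrak{m}}}
\newcommand{\Imot}{I^{\mathfrak{m}}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\ser}[1]{#1\langle\langle X_0,X_1\rangle\rangle}

\begin{document}

\title{A von Staudt congruence for multiple zeta values}
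\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for an odd prime $p$, the coefficient of $\zeta(p)$ in a motivic
multiple zeta value of weight $p$ and depth $d$ can be normalized to be
congruent to $(-1)^{d-1}/d$ modulo $p$, simultaneously for all indices.
Consequently, no motivic multiple zeta value of prime weight is a polynomial in
those of lower weight, and no $p$-adic multiple zeta value of odd prime weight
$p$ vanishes. In every weight divisible by $p$ we obtain an explicit obstruction
to being a rational multiple of a power of $\pi$.
\end{abstract}

\maketitle

\section{Introduction}

To a tuple $\bk=(k_1,\dots,k_d)$ of positive integers with $k_d\ge2$, which we
call an index, one attaches the multiple zeta value
\[
\zeta(\bk)\coloneqq\sum_{0<m_1<\dots<m_d}\frac{1}{m_1^{k_1}\cdots m_d^{k_d}}
\]
of weight $k_1+\dots+k_d$ and depth $d$. Some of these numbers reduce to numbers
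of lower weight. By Euler's theorem $\zeta(2m)$ is a rational multiple of
$\zeta(2)^m$, all four values of weight four are rational multiples of
$\zeta(2)^2$, and all sixteen values of weight six are polynomials in $\zeta(2)$
and $\zeta(3)$. Weight five behaves differently. There we have
\[
\zeta(1,4)=2\zeta(5)-\zeta(2)\zeta(3),\quad
\zeta(2,3)=-\tfrac{11}{2}\zeta(5)+3\zeta(2)\zeta(3),\quad
\zeta(3,2)=\tfrac{9}{2}\zeta(5)-2\zeta(2)\zeta(3),
\]
and $\zeta(5)$ is present every time. Its three coefficients are all congruent
to $-1/2$ modulo $5$. In weight seven, the coefficients of $\zeta(7)$ in
$\zeta(1,1,5)$, $\zeta(2,2,3)$, $\zeta(2,3,2)$ and $\zeta(3,2,2)$ are
\[
5,\qquad \frac{157}{16},\qquad \frac{75}{8},\qquad -\frac{291}{16},
\]
and they are all congruent to $1/3$ modulo $7$.

Which multiple zeta values reduce? Hirose and Sato \cite{HS} call a multiple zeta
value \emph{Eulerian} if it is a rational multiple of a power of $\pi$. Their
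block shuffle identity evaluates the family
$\zeta(\{\{2\}^m,1,\{2\}^m,3\}^n,\{2\}^m)$, and on the basis of the tables in
\cite{BBV} they expect this family, the values $\zeta(\{2m\}^n)$ and the duals of
the latter to be the only Eulerian ones. For real numbers, such a statement
involves open problems of transcendence. For motivic multiple zeta values it is a
question of algebra, and all the relations among these are now known
\cite{OpenAI,Wil,Hir}. A list of relations, however, does not readily tell us
whether one given value survives in a quotient. In weight $n$ there are $2^{n-2}$
values in a space whose dimension grows only like $(1.3247\ldots)^n$, and the
proofs of non-vanishing by the depth or the block filtration apply to indices of
special shape.

In this paper we prove that the congruences observed above hold in every odd
prime weight, and we deduce non-vanishing theorems with no restriction on the
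shape of the index. Let us fix some notation. Let $\cH=\bigo plus_n\cH_n$ be the
graded $\Q$-algebra of motivic multiple zeta values \cite{Brown}. An element of
$\cH$ is \emph{decomposable} if it is a linear combination of products of two
elements of positive weight. A \emph{word} is a sequence $w=a_1\cdots a_n$ with
$a_i\in\{0,1\}$. We put $|w|=n$ and $\dep(w)=a_1+\dots+a_n$, and we write
\[
\Imot(w)\coloneqq\Imot(0;a_1,\dots,a_n;1)\in\cH_n
\]
for the regularized motivic iterated integral of the forms $dz/(z-a_i)$. These
elements span $\cH$, and
\[
\zm(\bk)=(-1)^d\Imot(w_{\bk}),\qquad
w_{\bk}\coloneqq 1\,0^{k_1-1}\cdots1\,0^{k_d-1}.
\]
Throughout the paper $p$ is an odd prime, $v_p$ is the $p$-adic valuation, and
$\gamma:\{0,1,\dots,p\}\to\F_p$ is the function
\[
\gamma(j)\coloneqq
\begin{cases}
-1/j & 0<j<p,\\
0 & j=0\text{ or }j=p.
\end{cases}
\]
We denote by $\zeta_p^{\mathrm{De}}(\bk)\in\Q_p$ Deligne's $p$-adic multiple zeta
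value in the normalization of \cite{Fur2}, which is recalled in Section
\ref{sec:fact}. Our main results are the two forms of one congruence.

\begin{thm}[The congruence, motivic form]\label{thm:mot}
There is a $\Q$-linear map $\sigma_p:\cH_p\to\Q$ which vanishes on the
decomposable elements and satisfies
\[
\sigma_p(\Imot(w))\in\Z_{(p)},\qquad
\sigma_p(\Imot(w))\equiv\gamma(\dep(w))\pmod p
\]
for all words $w$ of length $p$. In particular, for every index $\bk$ of weight
$p$ and depth $d$,
\[
\sigma_p(\zm(\bk))\equiv\frac{(-1)^{d-1}}{d}\pmod p.
\]
\end{thm}

\begin{thm}[The congruence, $p$-adic form]\label{thm:padic}
Let $\bk$ be an index of weight $n$ and depth $d$. Then
\[
v_p(\zeta_p^{\mathrm{De}}(\bk))\ge-\frac{n-1}{p-1}.
\]
Equality holds if and only if $n=p^j$ and $d=e\,p^{j-1}$ for some $j\ge1$ and
$0<e<p$, and in that case
\[
n!\,\zeta_p^{\mathrm{De}}(\bk)\equiv\frac{(-1)^d}{e}\pmod p.
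\]
In particular, all the $2^{p-2}$ values $\zeta_p^{\mathrm{De}}(\bk)$ of weight
$p$ are non-zero.
\end{thm}

Like the theorem of von Staudt and Clausen on Bernoulli numbers, Theorem
\ref{thm:padic} locates the largest denominators and gives the residue there.
Theorem \ref{thm:mot} answers the question of reducibility in all prime weights.

\begin{thm}\label{thm:indec}
No motivic multiple zeta value of prime weight is decomposable. If one chooses an
arbitrary index $\bk_p$ of weight $p$ for each odd prime $p$, then $\zm(2)$ and
the $\zm(\bk_p)$ are algebraically independent.
\end{thm}

In composite weight we obtain a congruence for each odd prime factor of the
weight. We use the convention $\sum_{j=x}^{y-1}=-\sum_{j=y}^{x-1}$ for $y\le x$.

\begin{defn}\label{def:S}
Let $w$ be a word of length $sp$. Cut it into $s$ consecutive segments of length
$p$, and call the sequence $(d_1,\dots,d_s)$ of their depths the
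\emph{$p$-profile} of $w$. For $d_1,\dots,d_s\in\{0,\dots,p\}$, define
$S(d_1,\dots,d_s)\in\F_p$ by $S(\emptyset)=1$ and
\begin{align*}
S(d_1,\dots,d_s)&=\gamma(d_s)\,S(d_1,\dots,d_{s-1})\\
&\quad+\sum_{r=1}^{s-1}\ \sum_{j=d_r}^{d_{r+1}-1}
\gamma(j)\,S(d_1,\dots,d_{r-1},d_r+d_{r+1}-j,d_{r+2},\dots,d_s).
\end{align*}
\end{defn}

\begin{example}
We have $S(e,\dots,e)=\gamma(e)^s$. For $p=3$, the words $110\,000$ of
$\zeta(1,5)$ and $101\,010$ of $\zeta(2,2,2)$ have the profiles $(2,0)$ and
$(2,1)$, and $S(2,0)=-1$, $S(2,1)=0$.
\end{example}

\begin{thm}\label{thm:profile}
Let $\bk$ be an index whose weight is divisible by $p$, and let
$(d_1,\dots,d_s)$ be the $p$-profile of $w_{\bk}$. If $S(d_1,\dots,d_s)\ne0$,
then $\zm(\bk)\notin\zm(2)\cH$. In particular, $\zm(\bk)$ is not Eulerian.
\end{thm}

For instance, if $\bk$ is a concatenation of any number of indices of weight $p$
having a common depth, then $\zm(\bk)$ is not Eulerian. In weight $2p$ the
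criterion is expressed by the harmonic numbers $H_x=\sum_{i=1}^x1/i$.

\begin{cor}\label{cor:2p}
Let $\bk$ be an index of weight $2p$ and depth different from $p$, and let
$(d_1,d_2)$ be the $p$-profile of $w_{\bk}$. If $\zm(\bk)\in\zm(2)\cH$, then
\[
H_{d_1-1}\equiv H_{d_2}\pmod p.
\]
Among all indices of weight $2p$, the proportion of those with
$\zm(\bk)\in\zm(2)\cH$ is $O(p^{-1/6})$.
\end{cor}

\begin{rem}
These results fall short of the classification of Eulerian values expected in
\cite{HS}. The obstruction of Theorem \ref{thm:profile} can vanish on a value
that is not Eulerian (see Section \ref{sec:remarks}). We also prove no
irrationality statement about real multiple zeta values.
\end{rem}

\begin{rem}
Here is some background. In depth one and weight $p$, Theorem \ref{thm:padic}
reflects the pole of the Kubota--Leopoldt zeta function, through Coleman's formula
$\zeta_p^{\mathrm{De}}(k)=L_p(k,\omega^{1-k})$ \cite{Col}. In depth two, Theorem
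\ref{thm:mot} can be read off from Euler's formula for double zeta values of odd
weight. Brown \cite{Brown} proved indecomposability for Lyndon words in $2$ and
$3$. Lower bounds for the valuations of $p$-adic multiple zeta values, answering a
question of Furusho \cite[Question 2.26]{Fur1}, are due to Chatzistamatiou
\cite{Cha} and to Akagi, Hirose and Yasuda \cite{AHY}. The inequality in Theorem
\ref{thm:padic} is of this known type, and the comparison of two lifts of
Frobenius that we use is a classical device \cite{Maz,DI}. What we add is the
evaluation of the leading term for all indices, together with its motivic
consequences. The polynomial governing this term is Kontsevich's finite logarithm
\cite{Kon}. A link between finite and $p$-adic polylogarithms in depth one was
found by Besser \cite{Bes}. For the prime $2$, Willwacher \cite{Wil} gives
explicit generators of the Grothendieck--Teichm\"uller Lie algebra over $\F_2$.
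They vanish on some words, for example on that of $\zeta(5)$, so they do not give
Theorem \ref{thm:indec}.
\end{rem}

The idea of the proof is the following. The lift $z^p$ of Frobenius is adapted to
the point $0$, and the lift $1+(z-1)^p$ to the point $1$. The iterated integrals
from the first to the second are explicit Laurent series in $t=z/(z-1)$, and the
$p$-adic multiple zeta values appear as the constant factor in a Birkhoff
factorization of their generating series. The first denominator occurs in weight
$p$. It comes from the volume $1/p!$ of a simplex, which is insensitive to the
order of the letters.

In Section \ref{sec:conseq} we deduce Theorems \ref{thm:indec} and
\ref{thm:profile} and Corollary \ref{cor:2p} from Theorem \ref{thm:mot}. Section
\ref{sec:fact} establishes the factorization formula, and Section \ref{sec:proof}
proves Theorems \ref{thm:padic} and \ref{thm:mot}. Section \ref{sec:remarks}
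discusses the block filtration and the limits of the method.

\section{Consequences of the congruence}\label{sec:conseq}

In this section we assume Theorem \ref{thm:mot} and fix a map $\sigma_p$ as in
its statement. We put $\cA=\cH/\zm(2)\cH$ and $\cL=\cA_{>0}/\cA_{>0}^2$. Since
$p>2$, the space $\cL_p$ is the quotient of $\cH_p$ by the decomposable elements,
and $\sigma_p$ is a linear form on it.

\subsection{Derivation of Theorem \ref{thm:indec}}

\begin{prop}\label{prop:test}
Let $\sum_{\bk}c_{\bk}\,\zm(\bk)$ be a decomposable element of weight $p$, where
$c_{\bk}\in\Z_{(p)}$. Then, with $d(\bk)$ denoting the depth,
\[
\sum_{\bk}\frac{(-1)^{d(\bk)}c_{\bk}}{d(\bk)}\equiv0\pmod p.
\]
\end{prop}

\begin{proof}
Apply $\sigma_p$, noting that $0<d(\bk)<p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indec}]
In weight two the claim holds because $\cH_1=0$ and $\zm(2)\neq0$. In odd prime
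weight, a single value violates the congruence of Proposition \ref{prop:test} and
so is not decomposable. The algebra $\cH$ is a graded polynomial algebra by
\cite{Brown}. The elements $\zm(2)$ and $\zm(\bk_p)$ are indecomposable and have
distinct weights, so they are linearly independent modulo decomposable elements.
Hence they form part of a system of polynomial generators.
\end{proof}

\subsection{Derivation of Theorem \ref{thm:profile}}

We use Brown's derivation $D_p:\cH_n\to\cL_p\otimes\cH_{n-p}$
\cite[Section 3]{Brown}. For $w=a_1\cdots a_n$, with $a_0=0$ and $a_{n+1}=1$, it
is given by
\[
D_p\Imot(w)=\sum_{i=0}^{n-p}
I^{\mathfrak{l}}(a_i;a_{i+1},\dots,a_{i+p};a_{i+p+1})\otimes\Imot(w_i),
\qquad w_i\coloneqq a_1\cdots a_i\,a_{i+p+1}\cdots a_n,
\]
where $I^{\mathfrak{l}}$ denotes the class in $\cL$. The left factor is zero if
$a_i=a_{i+p+1}$, and
\[
I^{\mathfrak{l}}(1;b_1,\dots,b_p;0)=-I^{\mathfrak{l}}(0;b_p,\dots,b_1;1)
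\]
because $p$ is odd. The map
$\partial_p\coloneqq(\sigma_p\otimes\mathrm{id})\circ D_p$ is a derivation of
$\cH$ which lowers the weight by $p$. By Theorem \ref{thm:mot},
\begin{equation}\label{eq:partial}
\partial_p\Imot(w)=\sum_{i=0}^{n-p}c_i\,\Imot(w_i),\qquad
c_i\in\Z_{(p)},\qquad
c_i\equiv(a_{i+p+1}-a_i)\,\gamma(\delta_i)\pmod p,
\end{equation}
where $\delta_i\coloneqq a_{i+1}+\dots+a_{i+p}$.

\begin{prop}\label{prop:iterate}
Let $w$ be a word of length $n=sp$ with $p$-profile $(d_1,\dots,d_s)$. Then the
rational number $\partial_p^s\Imot(w)$ lies in $\Z_{(p)}$, and its reduction
modulo $p$ is $S(d_1,\dots,d_s)$.
\end{prop}

\begin{proof}
We use induction on $s$, the case $s=0$ being clear. Integrality follows from
\eqref{eq:partial}. Let $g_i\in\F_p$ be the product of $\gamma(\delta_i)$ and the
value of $S$ at the profile of $w_i$. By \eqref{eq:partial} and the induction
hypothesis, the reduction of $\partial_p^s\Imot(w)$ is
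\begin{equation}\label{eq:regroup}
\sum_{i=0}^{n-p}(a_{i+p+1}-a_i)g_i
=g_{n-p}+\sum_{i=1}^{n-p}(a_{i+p}\,g_{i-1}-a_i\,g_i),
\end{equation}
where we used $a_0=0$ and $a_{n+1}=1$. The first term on the right is
$\gamma(d_s)S(d_1,\dots,d_{s-1})$.

Let $1\le r\le s-1$. For $(r-1)p\le i\le rp$, the deleted letters lie in the
segments numbered $r$ and $r+1$. Hence $g_i=f_r(\delta_i)$, where
\[
f_r(j)\coloneqq\gamma(j)\,S(d_1,\dots,d_{r-1},d_r+d_{r+1}-j,d_{r+2},\dots,d_s).
\]
Since $\delta_i-\delta_{i-1}=a_{i+p}-a_i$, an inspection of the four values of
$(a_i,a_{i+p})$ gives
\[
a_{i+p}f_r(\delta_{i-1})-a_if_r(\delta_i)
=\sum_{j=\delta_{i-1}}^{\delta_i-1}f_r(j)\qquad((r-1)p<i\le rp).
\]
We have $\delta_{(r-1)p}=d_r$ and $\delta_{rp}=d_{r+1}$. So the terms of
\eqref{eq:regroup} with $(r-1)p<i\le rp$ add up to
$\sum_{j=d_r}^{d_{r+1}-1}f_r(j)$. Summing over $r$ gives the recursion of
Definition \ref{def:S}.
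\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
For reasons of weight, $\partial_p\zm(2)=0$ and $\partial_p^s\cH_{sp-2}=0$. Thus
$\partial_p^s$ vanishes on $\zm(2)\cH_{sp-2}$. If $S(d_1,\dots,d_s)\neq0$, then
$\partial_p^s\zm(\bk)\neq0$ by Proposition \ref{prop:iterate}.
\end{proof}

\subsection{Derivation of Corollary \ref{cor:2p}}

The next lemma uses a counting argument familiar from the study of harmonic
numbers (compare \cite{WC}).

\begin{lem}\label{lem:harm}
Let $c\in\F_p$. Among any $L$ consecutive integers in $\{0,\dots,p-1\}$, the
number of $x$ with $H_x\equiv c$ is $O(L^{2/3})$, with an absolute implied
constant.
\end{lem}

\begin{proof}
If $x$ and $x+g$ are solutions with $g>0$, then
$\sum_{i=1}^g1/(x+i)\equiv0$. The numerator of this sum is a polynomial in $x$ of
degree $g-1$ with leading coefficient $g\not\equiv0$. So at most $g-1$ of the gaps
between successive solutions have length $g$. It follows that at most $L^{2/3}$
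gaps have length at most $L^{1/3}$. At most $L^{2/3}$ gaps are longer than this.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2p}]
The word $w_{\bk}$ begins with $1$ and ends with $0$, so $1\le d_1\le p$ and
$0\le d_2\le p-1$. Put $d=d_1+d_2$. Definition \ref{def:S} gives
\[
S(d_1,d_2)=\sum_{j=d_1}^{d_2}\gamma(j)\gamma(d-j).
\]
The range of summation, read with our convention, is contained in
$\{1,\dots,p-1\}$ and is stable under $j\mapsto d-j$. If $d\ne p$, then $d$ is
prime to $p$ and
\[
S(d_1,d_2)=\frac1d\sum_{j=d_1}^{d_2}\Bigl(\frac1j+\frac1{d-j}\Bigr)
=\frac2d\,(H_{d_2}-H_{d_1-1}).
\]
The first assertion now follows from Theorem \ref{thm:profile}.

For a uniformly chosen index of weight $2p$, the numbers $d_1-1$ and $d_2$ are
independent, each with the distribution $b(x)=2^{1-p}\binom{p-1}{x}$. Since
$\max b=O(p^{-1/2})$, the event $d=p$ has probability $O(p^{-1/2})$. Divide
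$\{0,\dots,p-1\}$ into intervals of length $L=\lceil\sqrt p\,\rceil$, the last of
which may be shorter. As $b$ is unimodal, the sum of its maxima on these intervals
is $O(\max b+1/L)=O(p^{-1/2})$. By Lemma \ref{lem:harm}, for each fixed $d_2$ the
congruence $H_{d_1-1}\equiv H_{d_2}$ has probability
$O(p^{1/3}\cdot p^{-1/2})=O(p^{-1/6})$.
\end{proof}

\section{Factorization formula for the \texorpdfstring{$p$}{p}-adic associator}
\label{sec:fact}

\subsection{The differential equation of Frobenius}

For a word $w=a_1\cdots a_n$ we put $X_w=X_{a_1}\cdots X_{a_n}$, and we denote by
$g_w$ the coefficient of $X_w$ in a non-commutative series $g$. Put
\[
t=\frac{z}{z-1},\qquad
R=\Bigl\{\sum_{i\in\Z}c_it^i\ \Big|\ c_i\in\Q_p,\ c_i\to0\text{ as }|i|\to\infty\Bigr\},
\]
and extend $v_p$ to $R$ by $v_p(\sum c_it^i)=\min_iv_p(c_i)$. Splitting a series
into its negative, constant and positive parts gives
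\begin{equation}\label{eq:split}
R=R_-\oplus\Q_p\oplus R_+ .
\end{equation}
The elements of $R_+$ are the rigid analytic functions on
$\{|t|\le1\}=\mathbb{P}^1\setminus\{|z-1|<1\}$ which vanish at $z=0$. We regard
$R$ as a subring of the completion $K$ of $\Q_p(t)=\Q_p(z)$ for the Gauss norm.
Differentiation is continuous on $K$, and all differential equations below are
read there. Put
\[
\Omega(A,B)=A\,\frac{dz}{z}+B\,\frac{dz}{z-1},\qquad
\phi_0(z)=z^p,\qquad \phi_1(z)=1+(z-1)^p.
\]

Let $\Phi\in\ser{\Q_p}$ be Deligne's $p$-adic associator. It has constant term
$1$, and by definition
\[
\zeta_p^{\mathrm{De}}(\bk)=(-1)^d\,\Phi_{w_{\bk}}.
\]
It is the series $\Phi^p_{\mathrm{De}}(X_0,X_1)$ of \cite{Fur2} with every word
reversed, in accordance with the order of the letters in $\Imot(w)$. We put
$Y=\Phi X_1\Phi^{-1}$ and use the following two known properties.

\begin{enumerate}
\item[(F1)] (\cite[5.28]{DG}, \cite{Yam}.) There is a homomorphism of
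$\Q$-algebras $\chi:\cA\to\Q_p$ which sends the class of $\Imot(w)$ to $\Phi_w$
for every word $w$.
\item[(F2)] (\cite[19.6]{Del}, \cite{Unv}, \cite[Section 2]{Fur2}.) There is a
series $G_0$ with constant term $1$, all of whose other coefficients lie in $R_+$,
which solves
\begin{equation}\label{eq:frob}
dg=g\,\Omega(X_0,X_1)-\tfrac1p\,\phi_0^*\Omega(X_0,Y)\,g.
\end{equation}
\end{enumerate}
The series $G_0$ is the generating series of the overconvergent multiple
polylogarithms. By (F1) and the duality relation for motivic iterated integrals,
\begin{equation}\label{eq:dual}
\Phi(X_1,X_0)=\Phi(X_0,X_1)^{-1}.
\end{equation}

Let $G_1$ be obtained from $G_0$ by replacing $z$ with $1-z$ and exchanging $X_0$
and $X_1$. This substitution sends $t$ to $t^{-1}$, so $G_1$ has constant term $1$
and its other coefficients lie in $R_-$. Since $1-\phi_0(1-z)=\phi_1(z)$,
equations \eqref{eq:frob} and \eqref{eq:dual} give
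\[
dG_1=G_1\,\Omega(X_0,X_1)-\tfrac1p\,\phi_1^*\Omega(\Phi^{-1}X_0\Phi,X_1)\,G_1,
\]
or equivalently
\begin{equation}\label{eq:G1}
d(\Phi G_1)=\Phi G_1\,\Omega(X_0,X_1)-\tfrac1p\,\phi_1^*\Omega(X_0,Y)\,\Phi G_1.
\end{equation}

\subsection{Iterated integrals between two lifts of Frobenius}

Put
\[
\eta(t)=\frac{(t-1)^p+1-t^p}{p}\in\Z[t].
\]
Since $\frac1p\binom pi\equiv(-1)^{i-1}/i$ for $0<i<p$, we have
\begin{equation}\label{eq:eta}
\eta(t)\equiv\sum_{i=1}^{p-1}\frac{t^i}{i}\pmod p.
\end{equation}
Using $t-1=1/(z-1)$, we find
\begin{equation}\label{eq:lifts}
\phi_1-\phi_0=p\,\eta\,(z-1)^p,\qquad
\phi_0=t^p(z-1)^p,\qquad
\phi_0-1=(1-p\eta)(z-1)^p.
\end{equation}
Hence $(\phi_1-\phi_0)/(\phi_0-a)=p\,u_a$ for $a\in\{0,1\}$, where
\[
u_0=t^{-p}\eta,\qquad u_1=\frac{\eta}{1-p\eta}
\]
are elements of $R$ of valuation $0$.

\begin{defn}
Let $T(X_0,X_1)$ be the series with constant term $1$ whose coefficient at a
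non-empty word $w=a_1\cdots a_n$ is
\begin{equation}\label{eq:T}
T_w=\sum_{m_1,\dots,m_n\ge0}(-p)^{m_1+\dots+m_n}
\prod_{i=1}^n\frac{u_{a_i}^{m_i+1}}{m_1+\dots+m_i+i}.
\end{equation}
\end{defn}

\begin{lem}\label{lem:Test}
The sum \eqref{eq:T} converges in $R$. With $d=\dep(w)$, we have
\[
v_p(T_w)\ge-\frac{n-1}{p-1},\qquad
v_p\Bigl(T_w-\frac{u_0^{n-d}u_1^d}{n!}\Bigr)\ge-\frac{n-2}{p-1}.
\]
\end{lem}

\begin{proof}
Put $m=m_1+\dots+m_n$. The denominator of a term is a product of distinct
positive integers not exceeding $n+m$, so it divides $(n+m)!$. By Legendre's
formula,
\begin{equation}\label{eq:leg}
v_p(N!)\le\frac{N-1}{p-1}\quad(N\ge1),\qquad
\text{with equality if and only if $N$ is a power of $p$.}
\end{equation}
The valuation of the term is therefore at least
\[
m-\frac{n+m-1}{p-1}=-\frac{n-1}{p-1}+\frac{m(p-2)}{p-1}.
\]
The only term with $m=0$ is $u_0^{n-d}u_1^d/n!$, and $p-2\ge1$. All the claims
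follow.
\end{proof}

\begin{lem}\label{lem:Tdiff}
We have
$dT=\frac1p\bigl(T\,\phi_1^*\Omega(X_0,X_1)-\phi_0^*\Omega(X_0,X_1)\,T\bigr)$.
\end{lem}

\begin{proof}
Let $x\in\mathbb{C}\setminus\{0,1\}$, let $y$ be close to $x$, and put
$\alpha_a=(y-x)/(x-a)$. On the segment $z=x+\tau(y-x)$ we have
$dz/(z-a)=\alpha_a\,d\tau/(1+\alpha_a\tau)$. Expanding and integrating over
$0<\tau_1<\dots<\tau_n<1$ gives
\[
I(x;a_1,\dots,a_n;y)=\sum_{m_1,\dots,m_n\ge0}(-1)^{m_1+\dots+m_n}
\prod_{i=1}^n\frac{\alpha_{a_i}^{m_i+1}}{m_1+\dots+m_i+i}.
\]
The rule for differentiating an iterated integral with respect to its endpoints,
\[
dI(x;a_1,\dots,a_n;y)=I(x;a_1,\dots,a_{n-1};y)\frac{dy}{y-a_n}
-\frac{dx}{x-a_1}I(x;a_2,\dots,a_n;y),
\]
is thus an identity of power series in $y-x$ with coefficients in
$\Q[x,x^{-1},(x-1)^{-1}]$. Now substitute $x=\phi_0(z)$ and $y=\phi_1(z)$. In $K$
we have $|x|=|x-1|=1$ and $|y-x|=|p|$, and the coefficient of $(y-x)^N$ has
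denominator dividing $N!$. So the series and their termwise derivatives converge
in $K$, and the identity remains valid. The substitution turns
$I(x;a_1,\dots,a_n;y)$ into $p^nT_w$, which proves the lemma.
\end{proof}

\subsection{The factorization formula}

\begin{lem}\label{lem:unique}
Equation \eqref{eq:frob} has at most one solution in $\ser{R}$ with constant term
$1$.
\end{lem}

\begin{proof}
Suppose that the difference $g$ of two such solutions is non-zero. Write $g_m$
for its homogeneous part of degree $m$ in $X_0,X_1$, and let $n\ge1$ be minimal
with $g_n\ne0$. In degree $n$, equation \eqref{eq:frob} reads $dg_n=0$, so $g_n$
has coefficients in $\Q_p$. By \eqref{eq:lifts},
\[
\frac{dz}{z}=\frac{dt}{t}-\frac{dt}{t-1},\qquad
\frac{dz}{z-1}=-\frac{dt}{t-1},\qquad
\frac1p\,\frac{d\phi_0}{\phi_0-1}=-\frac{dt}{t-1}+d\ell,
\]
where $\ell=\frac1p\log(1-p\eta)\in R$. Since $Y-X_1$ has only terms of degree at
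least two, the part of \eqref{eq:frob} of degree $n+1$ is
\[
d(g_{n+1}+\ell X_1g_n)=[g_n,X_0]\,\frac{dt}{t}-[g_n,X_0+X_1]\,\frac{dt}{t-1}.
\]
The left-hand side has no pole at $t=1$, so $[g_n,X_0+X_1]=0$. Its Laurent
expansion has no term $dt/t$, so $[g_n,X_0]=0$ as well. Thus $g_n$ is a central
element of positive degree in the free algebra $\Q_p\langle X_0,X_1\rangle$. This
forces $g_n=0$, a contradiction.
\end{proof}

\begin{thm}[Factorization formula]\label{thm:fact}
In $\ser{R}$ we have
\[
G_0=T(X_0,\Phi X_1\Phi^{-1})\cdot\Phi\cdot G_1.
\]
\end{thm}

\begin{proof}
Put $\widetilde T=T(X_0,Y)$. The coefficients of $Y$ are constant, so Lemma
\ref{lem:Tdiff} gives
\[
d\widetilde T=\tfrac1p\bigl(\widetilde T\,\phi_1^*\Omega(X_0,Y)
-\phi_0^*\Omega(X_0,Y)\,\widetilde T\bigr).
\]
Together with \eqref{eq:G1}, this shows that $\widetilde T\Phi G_1$ solves
\eqref{eq:frob}. Its constant term is $1$, so it equals $G_0$ by Lemma
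\ref{lem:unique}.
\end{proof}

\section{Proof of the congruence}\label{sec:proof}

\subsection{Proof of the \texorpdfstring{$p$}{p}-adic form}

We write $[t^i]f$ for the coefficient of $t^i$ in $f\in R$.

\begin{prop}\label{prop:lead}
Let $w$ be a word of length $n\ge1$ and depth $d$. Each of $\Phi_w$, $(G_0)_w$
and $(G_1)_w$ has valuation at least $-(n-1)/(p-1)$, and
\begin{equation}\label{eq:lead}
v_p\Bigl(\Phi_w+\frac{1}{n!}\,[t^0]\bigl(u_0^{n-d}u_1^d\bigr)\Bigr)
\ge-\frac{n-2}{p-1}.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $n$. In Theorem \ref{thm:fact}, expand
$\Phi^{-1}=\sum_{r\ge0}(1-\Phi)^r$ and take the coefficient of $X_w$. This gives
\begin{equation}\label{eq:coef}
(G_0)_w-\Phi_w-(G_1)_w=T_w+E_w,
\end{equation}
where $E_w$ is a $\Z$-linear combination of products of coefficients of $T$,
$\Phi$ and $G_1$. Each product has $r\ge2$ factors, and these belong to non-empty
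words whose lengths $n_1,\dots,n_r$ add up to $n$. In particular $E_w=0$ if $n=1$.
By Lemma \ref{lem:Test} and the induction hypothesis, such a product has valuation
at least
\[
-\sum_{i=1}^r\frac{n_i-1}{p-1}=-\frac{n-r}{p-1}\ge-\frac{n-2}{p-1}.
\]
The three terms on the left of \eqref{eq:coef} lie in $R_+$, $\Q_p$ and $R_-$
respectively, and the projections in \eqref{eq:split} do not decrease the
valuation. Both assertions now follow from Lemma \ref{lem:Test}.
\end{proof}

\begin{prop}\label{prop:res}
Let $w$ be a word of length $n=p^j$, where $j\ge1$, and of depth $d$. Then
$n!\,\Phi_w\in\Z_p$, and modulo $p$ we have
\[
n!\,\Phi_w\equiv
\begin{cases}
1/e & d=e\,p^{j-1}\text{ with }0<e<p,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
By \eqref{eq:leg}, $v_p(n!)=(n-1)/(p-1)$. Multiplying \eqref{eq:lead} by $n!$ and
using $u_0=t^{-p}\eta$ and $u_1\equiv\eta$, we obtain
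\[
n!\,\Phi_w\equiv-[t^{p(n-d)}]\,\eta(t)^n\equiv-[t^{p(n-d)}]\,\eta(t^n)\pmod p.
\]
By \eqref{eq:eta}, the last coefficient vanishes modulo $p$ unless $p(n-d)=ni$
with $0<i<p$, in which case it is $1/i$. This condition means $d=e\,p^{j-1}$ with
$e=p-i$, and then $-1/i\equiv1/e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:padic}]
The inequality is contained in Proposition \ref{prop:lead}. If $n$ is not a power
of $p$, it is strict by \eqref{eq:lead} and \eqref{eq:leg}. If $n=p^j$, then
$j\ge1$ because an index has weight at least two, and the remaining assertions are
Proposition \ref{prop:res} for $w=w_{\bk}$.
\end{proof}

\begin{rem}
The same holds, after rescaling, for Furusho's values $\zeta_p(\bk)$ defined by
Coleman integration \cite{Fur1}. Let $\Psi$ be their generating series, with the
coefficients of length $n$ divided by $p^n$. In our notation,
\cite[Theorem 2.8]{Fur2} states that $\Psi(pX_0,pX_1)=\Psi(X_0,Y)\,\Phi$. Thus
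$(p^n-1)\Psi_w-\Phi_w$ is a sum of products like $E_w$, and the induction of
Proposition \ref{prop:lead} shows $v_p(\Psi_w+\Phi_w)\ge-(n-2)/(p-1)$. In
particular, $v_p(\zeta_p(\bk))=p-1$ for every index of weight $p$.
\end{rem}

\subsection{Proof of the motivic form}

By Proposition \ref{prop:lead}, Proposition \ref{prop:res} and Wilson's theorem,
\begin{equation}\label{eq:low}
\Phi_w\in\Z_p\quad(|w|<p),\qquad\qquad
p\,\Phi_w\in\Z_p,\quad p\,\Phi_w\equiv\gamma(\dep(w))\pmod p\quad(|w|=p).
\end{equation}
The character $\chi$ of (F1) does not vanish on products, so we pass to its
logarithm.

\begin{proof}[Proof of Theorem \ref{thm:mot}]
Recall that $\cA$ is a connected graded commutative Hopf algebra with $\cA_1=0$.
Denote the class of $\Imot$ in $\cA$ by $I^{\mathfrak{a}}$. Goncharov's formula
(\cite{Gon}, \cite[Section 2]{Brown}) states that
\[
\Delta I^{\mathfrak{a}}(a_1\cdots a_n)=
\sum_{0=i_0<i_1<\dots<i_{k+1}=n+1}\ \prod_{l=0}^{k}
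I^{\mathfrak{a}}(a_{i_l};a_{i_l+1},\dots,a_{i_{l+1}-1};a_{i_{l+1}})
\otimes I^{\mathfrak{a}}(a_{i_1}\cdots a_{i_k}),
\]
where $k\geq0$ is arbitrary, $a_0=0$ and $a_{n+1}=1$. Each factor in the product
is $0$ or $\pm I^{\mathfrak{a}}(w')$ for some word $w'$.

Let $\varepsilon$ be the counit and $*$ the convolution product, and put
\[
\lambda\coloneqq\log_*\chi=\sum_{r\ge1}\frac{(-1)^{r-1}}{r}(\chi-\varepsilon)^{*r}.
\]
The logarithm of a character is an infinitesimal character. Hence $\lambda$
vanishes on $\cA_{>0}^2$ and defines a $\Q$-linear map $\cL_p\to\Q_p$.

Let $|w|=p$. The number $(\chi-\varepsilon)^{*r}(I^{\mathfrak{a}}(w))$ is obtained
by applying $\chi^{\otimes r}$ to those terms of the iterated coproduct in which
all $r$ tensor factors have positive weight. Since $\cA_1=0$, it vanishes for
$r>p/2$. For $2\le r\le p/2$, Goncharov's formula writes it as a polynomial with
integer coefficients in the numbers $\Phi_{w'}$ with $|w'|<p$. It therefore lies in
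$\Z_p$ by \eqref{eq:low}, and $r$ is prime to $p$. It follows that
$\lambda(I^{\mathfrak{a}}(w))-\Phi_w\in\Z_p$. Using \eqref{eq:low} again, we get
\[
p\,\lambda(I^{\mathfrak{a}}(w))\in\Z_p,\qquad
p\,\lambda(I^{\mathfrak{a}}(w))\equiv\gamma(\dep(w))\pmod p.
\]

Finally, let $\Lambda\subset\cL_p$ be the $\Z_{(p)}$-span of the classes of all
$\Imot(w)$ with $|w|=p$. It is a free module of finite rank which spans $\cL_p$
over $\Q$, and $p\lambda$ maps it into $\Z_p$. On a basis of $\Lambda$, replace the
values of $p\lambda$ by integers congruent to them modulo $p$. The resulting linear
form $\sigma_p:\cH_p\to\cL_p\to\Q$ has the required properties.
\end{proof}

\section{Several remarks on the congruence}\label{sec:remarks}

\subsection{A lower bound for the block degree}

The block degree of a word $a_1\cdots a_n$ is the number of $i\in\{0,\dots,n\}$
with $a_i=a_{i+1}$, where $a_0=0$ and $a_{n+1}=1$. Let $B_m\cH$ be the span of the
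$\Imot(w)$ of block degree at most $m$, as in \cite[Section 6]{HS}, and let
$B_{-1}\cH=0$.

\begin{prop}
Under the hypothesis of Theorem \ref{thm:profile}, we have
$\zm(\bk)\notin B_{s-1}\cH+\zm(2)\cH$.
\end{prop}

\begin{proof}
A term of $D_p\Imot(w)$ can be non-zero only if $a_i\ne a_{i+p+1}$. As $p$ is
odd, the string $a_i\cdots a_{i+p+1}$ then contains two equal adjacent letters, so
$w_i$ has smaller block degree than $w$. Hence
$\partial_pB_m\cH\subset B_{m-1}\cH$, and $\partial_p^s$ vanishes on $B_{s-1}\cH$.
We conclude as in the proof of Theorem \ref{thm:profile}.
\end{proof}

\subsection{What remains open}

Theorem \ref{thm:mot} does not extend verbatim to prime powers. The harmonic
product gives $\zm(9)\equiv3\,\zm(3,3,3)$ modulo decomposable elements. So a linear
form on $\cL_9$ which is $3$-integral on all words is divisible by $3$ on $\zm(9)$.
We do not know whether every motivic multiple zeta value of odd weight is
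indecomposable.

The condition in Theorem \ref{thm:profile} is sufficient for a value to be
non-Eulerian, but it is not necessary. For example,
\[
\zeta(1,3,2)=\tfrac{53}{24}\zeta(6)-\tfrac32\zeta(3)^2
\]
has the same $3$-profile $(2,1)$ as $\zeta(2,2,2)$. Here the obstruction vanishes
because the coefficient of $\zeta(3)^2$ is divisible by $3$. The theorem also says
nothing about weights that are powers of $2$. Formula \eqref{eq:partial} gives
further necessary conditions, since an Eulerian value of weight $n$ is killed by
$\partial_p$ for every odd prime $p<n$, whether or not $p$ divides $n$. The
classification expected by Hirose and Sato remains open.

\end{document}
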